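\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pn}{\hat p_n}
\newcommand{\pp}{[0,\tfrac12]^\N_{\downarrow0}}
\newcommand{\Binom}{\operatorname{Binomial}}

\title{A Short Proof of the Local Glivenko-Cantelli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a distribution on $\{0,1\}^\N$, and let $\Delta_n$ be the expected
$\ell_\infty$ error of the empirical mean of $n$ independent draws from $\mu$.
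Cohen and Kontorovich determined the product measures for which $\Delta_n\to0$,
found the rate of decay, and proved the bound
$\Delta_n\le c(\sqrt{S/n}+T\log(n)/n)$ for all $\mu$, where $S$ and $T$ are
explicit functionals of the mean.

We prove these results from first principles in under two pages. The upper
bound, which was the hard part, follows from one exponential moment per
coordinate and a union bound, with $c=8$. The lower bounds take a few lines each.
In an appendix, the same approach recovers the sharp finite-sample estimate of
Blanchard and Vor\'a\v{c}ek.
\end{abstract}

\section{Introduction}

How well does the empirical mean estimate infinitely many probabilities at once?
Let $X_1,\dots,X_n$ be independent draws from a distribution $\mu$ on
$\{0,1\}^\N$ with mean $p\in[0,1]^\N$. Put $\pn=n^{-1}\sum_{i=1}^nX_i$ and
\[
\Delta_n(\mu):=\E\sup_{j\in\N}|\pn(j)-p(j)|.
\]
When $\mu$ is a product measure we write $\Delta_n(p)$. In dimension $d<\infty$
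the worst case is of order $1\wedge\sqrt{\log(d+1)/n}$, so in infinite dimension
any useful bound has to depend on $\mu$. \citet{CK23} called this the
\emph{local} Glivenko-Cantelli problem and solved it for product measures.
\citet{BV24} later found the order of $\Delta_n(p)$ for every $n$.

Both proofs divide the problem into several regimes and rely on fine estimates of
binomial tails. The purpose of this note is to give a direct argument. Apart from
the inequalities of Markov and Jensen, the only outside result used in
Section~\ref{sec:proofs} is the central limit theorem for coin tosses.

\paragraph{Notation.}
Logarithms are natural, $\vee$ and $\wedge$ denote maximum and minimum, and
$[x]_+=x\vee0$. We write $f\gtrsim g$ if $f\ge cg$ for an absolute constant
$c>0$, and $f\asymp g$ if also $g\gtrsim f$. The set of non-increasing sequences
in $[0,\frac12]$ that tend to $0$ is denoted by $\pp$. Throughout,
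\[
L_j:=\log(j+1),\qquad Z_j:=n\big(\pn(j)-p(j)\big).
\]
Thus $Z_j$ is a centered $\Binom(n,p(j))$ variable and
$n\Delta_n(\mu)=\E\sup_j|Z_j|$.

\section{Main results}

For $p\in\pp$, define
\[
S(p):=\sup_{j\in\N}p(j)L_j,\qquad
T(p):=\sup_{j\in\N}\frac{L_j}{\log(1/p(j))},
\]
where a term with $p(j)=0$ counts as $0$. Since $x\log(1/x)\le1$, we have
$S(p)\le T(p)$.

For a general $\mu$, note that $\Delta_n(\mu)$ is unchanged if we flip
coordinates ($x\mapsto1-x$), reorder them, or add or delete constant ones. If
$p(j)\wedge(1-p(j))\to0$, these operations bring the mean into $\pp$, and
$S(\mu),T(\mu)$ denote the functionals of the resulting sequence. Otherwise both
are set to $\infty$. So whenever $T(\mu)<\infty$ we may, and do, assume that
$p\in\pp$.

The next four statements are Theorems 1--4 of \citet{CK23}, in the same order and
with explicit constants. (Their fully empirical bound is a separate result, which
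we do not treat.)

\begin{theorem}[Characterization]\label{thm:char}
For $p\in\pp$, we have $\Delta_n(p)\to0$ if and only if $T(p)<\infty$. For an
arbitrary probability measure $\mu$ on $\{0,1\}^\N$, the condition
$T(\mu)<\infty$ implies $\Delta_n(\mu)\to0$.
\end{theorem}

\begin{theorem}[Rate of decay]\label{thm:rate}
If $p\in\pp$ and $T(p)<\infty$, then
\[
\tfrac16\sqrt{S(p)}\le\liminf_{n\to\infty}\sqrt n\,\Delta_n(p)
\le\limsup_{n\to\infty}\sqrt n\,\Delta_n(p)\le8\sqrt{S(p)}.
\]
The last inequality holds for every $\mu$ with $T(\mu)<\infty$, product or not.
\end{theorem}

Both upper estimates come from the following bound, which is the core of the
theory.

\begin{theorem}[Finite-sample bound]\label{thm:upper}
Let $\mu$ be any probability measure on $\{0,1\}^\N$ with $T(\mu)<\infty$. Then
\[
\Delta_n(\mu)\le8\left(\sqrt{\frac{S(\mu)}{n}}\;\vee\;\frac{T(\mu)\log n}{n}\right),
\qquad n\ge3.
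\]
\end{theorem}

\begin{theorem}[Lower bound in terms of $T$]\label{thm:T}
If $p\in\pp$ and $T(p)<\infty$, then
$\liminf_{n\to\infty}n\Delta_n(p)\ge T(p)$.
\end{theorem}

The method also yields the main theorem of \citet{BV24}. This is not needed for
Theorems~\ref{thm:char}--\ref{thm:T}, and we prove it in
Appendix~\ref{app:sharp}. Put
\[
r_n(j):=\sqrt{np(j)L_j}\;\vee\;\frac{L_j}{\log\big(2+L_j/(np(j))\big)},
\qquad R_n:=\sup_{j\in\N}r_n(j),
\]
with $r_n(j)=0$ if $p(j)=0$.

\begin{theorem}[Sharp finite-sample estimate]\label{thm:sharp}
Let $p\in\pp$ and $n\ge1$.
\begin{enumerate}
\item[\textup{(a)}] If $p(j)\le1/(2nj)$ for all $j$, then
$\Delta_n(p)\asymp\frac1n\wedge\sum_jp(j)$.
\item[\textup{(b)}] Otherwise, $\Delta_n(p)\asymp1\wedge(R_n/n)$.
\end{enumerate}
The upper bounds hold for every $\mu$ with mean $p$.
\end{theorem}

\section{Discussion and comparisons with known results}

\paragraph{Discussion.}
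Suppose we want to show that $\sup_j|Z_j|$ is of order at most $R$. A union bound
will do this if $\P(|Z_j|\ge tR)$ decays like $(j+1)^{-t}$, which suggests the
Chernoff parameter $\lambda=L_j/R$ for coordinate $j$. With this choice, the two
functionals take a very simple form:
\[
R\ge\sqrt{nS}\ \Longrightarrow\ np(j)\lambda^2\le L_j,
\qquad\qquad
R\ge T\log n\ \Longrightarrow\ p(j)\le n^{-\lambda}.
\]
The first inequality controls the exponential moment when $\lambda\le1$, and the
second controls it when $\lambda>1$. This observation is the whole proof of
Theorem~\ref{thm:upper}. It treats both tails together, and it makes no
distinction between small and large $T$. The factor $\log n$ that it produces
cannot be removed \citep[Theorem 2]{BV24}.

\paragraph{Comparisons.}
\citet{CK23} prove Theorem~\ref{thm:upper} by separating the two tails and
splitting the upper one at $p(j)=1/n$. The three pieces are handled by Okamoto's
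inequality, Bernstein's inequality, and a new inequality for shifted Bernoulli
variables (their Lemma~1, which needs a long calculus argument). These are
combined through two maximal inequalities, and the case $T<1/2$ is argued
separately. Their lower bounds use the reverse Chernoff inequalities of
\citet{KY15} and \citet{ZZ20} on doubly exponential blocks of coordinates.

\citet{BV24} obtain Theorem~\ref{thm:upper} as a consequence of
Theorem~\ref{thm:sharp}. They reduce the latter to binomial quantiles, which they
estimate regime by regime through the Kullback-Leibler divergence. The inequality
of \citet{ZZ20} enters even their upper bound. Later work \citep{BCK24,CKL26}
uses these estimates as stated, and \citet{BK25} study the homogeneous
finite-dimensional case through Bennett's inequality. None of the inequalities
just listed is used below.

The ingredients that we do use are not new. The bound \eqref{eq:poisson} is the
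usual first step towards the inequality of \citet{Ben62}. Summing tails that decay
like a power of $j$ is a standard device, and it appears in both \citet{CK23} and
\citet{BV24}. Lemma~\ref{lem:indep} is folklore; see \citet[Problem 5.1]{vH14}.
Comparing the first $J$ coordinates with the $J$th is the step-profile idea of
\citet{BV24}. The use of all-ones coordinates in Theorem~\ref{thm:char} is due to
Berend \citep[Lemma 2]{CK23}, and we count them as in \citet{CKW24}. The blocking
argument in the appendix follows the one for Rademacher sums in \citet{MS90}. What
we add is the direct verification of the moment bound \eqref{eq:key}, and the
observation that Theorems~\ref{thm:rate} and~\ref{thm:T} need no reverse Chernoff
inequality.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Put $R:=\sqrt{nS(\mu)}\vee T(\mu)\log n$. We must show that
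$\E\sup_j|Z_j|\le8R$. We may assume $R>0$, since otherwise $p\equiv0$.

\paragraph{Step 1: one coordinate.}
Fix $j$ and let $\lambda:=L_j/R$. The definitions of $S$ and $T$ give
\[
np(j)\lambda^2\le\frac{nS(\mu)}{R^2}\,L_j\le L_j,
\qquad
p(j)\le\e^{-L_j/T(\mu)}\le n^{-\lambda}.
\]
For real $s$, the inequality $1+x\le\e^x$ yields
\begin{equation}\label{eq:poisson}
\E\,\e^{sZ_j}=\big(1+p(j)(\e^s-1)\big)^n\e^{-snp(j)}
\le\exp\big(np(j)(\e^s-1-s)\big).
\end{equation}
By the power series, $\e^s-1-s$ is at most $\e^{|s|}$, and it is at most $s^2$
when $|s|\le1$. Hence, for $s=\pm\lambda$ and $n\ge3$,
\[
np(j)(\e^s-1-s)\le
\begin{cases}
np(j)\lambda^2\le L_j, & \lambda\le1,\\[2pt]
np(j)\e^\lambda\le n(\e/n)^\lambda\le\e, & \lambda>1.
\end{cases}
\]
Since $\e<4\log2\le4L_j$, in both cases
\begin{equation}\label{eq:key}
\E\exp(\pm L_jZ_j/R)\le(j+1)^4.
\end{equation}

\paragraph{Step 2: the union bound.}
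By \eqref{eq:key} and Markov's inequality, $\P(|Z_j|>tR)\le2(j+1)^{4-t}$.
Therefore
\[
\frac1R\,\E\sup_j|Z_j|
\le6+\sum_{j\ge1}\int_6^\infty2(j+1)^{4-t}\dd t
=6+\sum_{j\ge1}\frac{2}{(j+1)^2L_j}
\le6+2\,\frac{\pi^2/6-1}{\log2}<8.
\]
No independence between coordinates was used. \qed

\subsection{Proof of Theorem~\ref{thm:char}}

All of our lower bounds use independence in the same way.

\begin{lemma}\label{lem:indep}
Let $\eps>0$ and $m:=\sum_j\P(|\pn(j)-p(j)|\ge\eps)$. For a product measure,
$\Delta_n(p)\ge\eps(1-\e^{-m})$. In particular, $\Delta_n(p)\ge\eps/4$ if
$m\ge1/3$.
\end{lemma}

\begin{proof}
The events in the sum are independent, so the probability that none of them
occurs is at most $\e^{-m}$. Also, $1-\e^{-1/3}>1/4$.
\end{proof}

If $T(\mu)<\infty$, then $S(\mu)<\infty$, and Theorem~\ref{thm:upper} gives
$\Delta_n(\mu)\to0$.

Conversely, let $T(p)=\infty$ and fix $n$. There is a $J$ with
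$L_J>n\log(1/p(J))$, that is, $p(J)^n>1/(J+1)$. Each $j\le J$ then has
$\pn(j)=1$ with probability $p(j)^n\ge1/(2J)$, and on this event the deviation is
at least $1/2$. By Lemma~\ref{lem:indep}, $\Delta_n(p)\ge1/8$ for every $n$. \qed

\paragraph{Remark.}
If one wants only Theorem~\ref{thm:char}, even Theorem~\ref{thm:upper} can be
skipped. Fix an integer $k>T(\mu)$. As $p(j)\le(j+1)^{-1/T(\mu)}$, the quantity
$\tau_J:=(\sum_{j>J}p(j)^k)^{1/k}$ tends to $0$ as $J\to\infty$. The binomial
$Y_j=n\pn(j)$ satisfies
\[
\E[Y_j-k]_+^k\le\E\,Y_j(Y_j-1)\cdots(Y_j-k+1)\le(np(j))^k.
\]
Summing over $j>J$ and using Jensen's inequality, we get
$\E\sup_{j>J}\pn(j)\le k/n+\tau_J$. Also, $p(j)\le\tau_J$ for $j>J$, and each of
the first $J$ coordinates contributes at most $1/\sqrt n$. Thus
$\Delta_n(\mu)\le J/\sqrt n+k/n+2\tau_J$. Let $n\to\infty$ and then $J\to\infty$.

\subsection{Proof of Theorem~\ref{thm:rate}}

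The upper bound follows from Theorem~\ref{thm:upper}, because
$(\log n)/\sqrt n\to0$.

For the lower bound, fix $J$ with $p(J)>0$ (if there is none, then $S(p)=0$) and
put $t:=\sqrt{L_J}$. Since $(t+u)^2/2\le t^2+u^2$, a standard Gaussian $g$
satisfies
\[
\P(|g|\ge t)=\sqrt{\frac2\pi}\int_0^\infty\e^{-(t+u)^2/2}\dd u
\ge\frac{\e^{-t^2}}{\sqrt2}=\frac1{\sqrt2\,(J+1)}>\frac1{3J}.
\]
Each of the first $J$ coordinates has variance $p(j)(1-p(j))\ge p(J)/2$. By the
central limit theorem, for all large $n$,
\[
\P\left(|\pn(j)-p(j)|\ge t\sqrt{\frac{p(J)}{2n}}\right)\ge\frac1{3J},
\qquad j\le J.
\]
Lemma~\ref{lem:indep} and $4\sqrt2<6$ now give
$\liminf_n\sqrt n\,\Delta_n(p)\ge\frac16\sqrt{p(J)L_J}$. Take the supremum over
$J$. \qed

\subsection{Proof of Theorem~\ref{thm:T}}

If $p\equiv0$, both sides vanish. Otherwise $S(p)>0$, and
Theorem~\ref{thm:rate} shows that $n\Delta_n(p)\to\infty$. \qed

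\appendix

\section{Deferred proof: Theorem~\ref{thm:sharp}}\label{app:sharp}

\subsection{Upper bounds}

We claim that $\Delta_n(\mu)\le8R_n/n$. We may assume $0<R_n<\infty$. Repeat
Section~\ref{sec:upper} with $R=R_n$ and $\lambda=L_j/R$, ignoring the coordinates
with $p(j)=0$. The definition of $R_n$ gives
\[
np(j)\lambda^2\le L_j,\qquad \e^\lambda\le2+\frac{L_j}{np(j)}.
\]
The case $\lambda\le1$ is unchanged. If $\lambda>1$ and $s=\pm\lambda$, then
\[
np(j)(\e^s-1-s)\le np(j)(\e^\lambda-1-\lambda)\le np(j)(\e^\lambda-2)\le L_j.
\]
So \eqref{eq:key} holds, and Step~2 proves the claim.

Together with $\Delta_n(\mu)\le1$, this is the upper bound in (b). In case (a), we
have $np(j)L_j\le L_j/(2j)\le1$ and $L_j/(np(j))\ge2jL_j\ge j$, so $R_n\le1$.
Moreover, $\Delta_n(\mu)\le\sum_j\E|\pn(j)-p(j)|\le2\sum_jp(j)$. This is the upper
bound in (a).

\subsection{Lower bounds}

A single estimate covers both the Gaussian and the Poisson range. Its proof uses
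the Paley-Zygmund inequality: if $W\ge0$ and $0<\E W^2<\infty$, then
$\P(W\ge\frac12\E W)\ge(\E W)^2/(4\E W^2)$.

\begin{lemma}\label{lem:blocks}
Let $Y\sim\Binom(n,q)$ with $q\le1/2$, let $0<a\le nq$, and let $1\le k\le n$ be
an integer. Then
\[
\P\left(|Y-nq|\ge\frac k2\vee\frac{\sqrt{ka}}4\right)
\ge\left(24+\frac{16k}a\right)^{-k}.
\]
\end{lemma}

\begin{proof}
Let $Y'$ be an independent copy of $Y$. Then $Y-Y'$ is a sum of $n$ independent
symmetric variables with values in $\{-1,0,1\}$, each of variance $2q(1-q)\ge q$.
Split them into $k$ blocks, each of size at least $\lfloor n/k\rfloor\ge n/(2k)$.
A block sum $B$ has variance $v\ge a/(2k)$ and satisfies $\E B^4\le v+3v^2$. By
Paley-Zygmund applied to $B^2$, and by symmetry,
\[
\P\big(B\ge\sqrt{v/2}\big)\ge\frac{v^2}{8(v+3v^2)}\ge\frac1{24+16k/a}.
\]
On this event $B\ge1\vee\frac12\sqrt{a/k}$, because $B$ is an integer. If it
occurs in all $k$ blocks, then $Y-Y'\ge2h$, where
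$h:=\frac k2\vee\frac14\sqrt{ka}$. Finally,
\[
\P(Y-Y'\ge2h)\le\P(Y-nq\ge h)+\P(Y'-nq\le-h)=\P(|Y-nq|\ge h).\qedhere
\]
\end{proof}

Taking $k=1$ and $a=np(j)$ gives $\P(|Z_j|\ge1/2)\ge(1\wedge np(j))/40$. By
Lemma~\ref{lem:indep},
\[
n\Delta_n(p)\gtrsim1\wedge n\sum_jp(j),
\]
which completes (a). In case (b), monotonicity of $p$ gives $n\sum_jp(j)>1/2$, so
$n\Delta_n(p)\gtrsim1$.

It remains to show, in case (b), that $n\Delta_n(p)\gtrsim n\wedge r_n(J)$ for
each $J$ with $p(J)>0$. Write $a:=np(J)$ and $L:=L_J$. Applying
Lemma~\ref{lem:blocks} to each $j\le J$, and then Lemma~\ref{lem:indep} with
$m\ge\e^{-4}/2$, we see that for integers $1\le k\le n$,
\begin{equation}\label{eq:choose}
(24+16k/a)^k\le\e^4(J+1)
\quad\Longrightarrow\quad
n\Delta_n(p)\gtrsim k\vee\sqrt{ka}.
\end{equation}

Suppose first that $a\ge L$, so that $r_n(J)\le\sqrt{aL}/\log2$. Take
$k=\lceil L/4\rceil$, which is at most $n$ because $L\le a\le n$. Then
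$k/a\le1/4+1/\log2<1.7$, so $24+16k/a<\e^4$, while $\e^{4k}\le\e^4(J+1)$. By
\eqref{eq:choose}, $n\Delta_n(p)\gtrsim\sqrt{aL}\gtrsim r_n(J)$.

Suppose now that $y:=L/a>1$, and put $x:=L/(4\log(2+y))$. Since
$\log(2+y)\le2\sqrt y$, we have $\sqrt{aL}=L/\sqrt y\le8x$, and so
$r_n(J)\le8x$. If $x<1$, the bound $n\Delta_n(p)\gtrsim1$ suffices. If $x\ge1$,
take $k=n\wedge\lfloor x\rfloor$. Then $k\le L$, and
\[
(24+16k/a)^k\le(24+16y)^k\le(2+y)^{4x}=J+1.
\]
By \eqref{eq:choose}, $n\Delta_n(p)\gtrsim k\gtrsim n\wedge r_n(J)$. \qed

\end{document}
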